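\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of a weighted sum formula for\\ finite multiple zeta values of level two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z. Li, Z. Wang and L. Zhang deduced the weighted sum conjecture of M. Kaneko, T. Murakami and A. Yoshihara from a polynomial identity over $\F_p$, which they proved by means of ${}_4F_3$ hypergeometric polynomials. In this paper, we give a short proof of that identity by linear algebra. Its two sides are values of one determinant at two values of an auxiliary parameter. In the monomial basis the matrix is triangular, and the parameter does not occur on the diagonal.
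\end{abstract}

\section{Introduction}
Let $\boldsymbol{k}=(k_1,\ldots,k_r)$ be an index, that is, a finite sequence of positive integers. When $k_r\ge2$, the series
\begin{align*}
\zeta(\boldsymbol{k})=\sum_{1\le m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
\end{align*}
converges, and its sum is a multiple zeta value \cite{Hoffman1992,Zagier1994}. The many known linear relations between these numbers include the weighted sum formulas of Ohno--Zudilin \cite{OhnoZudilin2008} and Guo--Xie \cite{GuoXie2009}.

One may also cut the series off at $m_r<p$, for a prime $p$, and regard the result as an element of $\F_p=\Z/p\Z$. As $p$ varies, this gives an element of the ring
\begin{align*}
\A=\prod_{p}\F_p\Big/\bigoplus_{p}\F_p,
\end{align*}
the finite multiple zeta value of Kaneko and Zagier; see \cite{Kaneko2019}. Hirose, Murahara and Saito \cite{HMS2019} obtained a weighted sum formula in this setting from difference equations for generating series.

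Cutting off at $p/2$ instead leads to the finite multiple zeta values of level two,
\begin{align*}
\zeta_{\A}^{(2)}(\boldsymbol{k})=\left(\sum_{1\le m_1<\cdots<m_r<p/2}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\bmod p\right)_p\in\A,
\end{align*}
which are due to Kaneko, Murakami and Yoshihara \cite{KMY2023}. These authors conjectured a weighted sum formula for indices made of ones and twos, and Li, Wang and Zhang \cite{LWZ2026} recently proved it. Other sum formulas of level two are given in \cite{LiWang2026,Wang2026}.

Throughout, $p$ is an odd prime and $N=(p-1)/2$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{LWZ2026}.

\begin{thm}[{\cite[Theorem 1.1]{LWZ2026}}]\label{thm:main}
The identity
\begin{align}\label{eq:main}
\sum_{r=0}^{N}\sum_{1\le m_1<\cdots<m_r\le N}\prod_{j=1}^{r}\left(\frac{x}{m_j}+\frac{2(-1)^jz}{m_j^2}\right)=\prod_{m=1}^N\left(1+\frac{x}{m}+\frac{z}{m^2}\right)
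\end{align}
holds in $\F_p[x,z]$. Here the term $r=0$ contributes $1$.
\end{thm}

The only earlier proof known to us is that of \cite{LWZ2026}. It locates the $N$ roots in $z$ of the left-hand side by solving a three-term recurrence in terms of ${}_4F_3$ polynomials of Racah type, and it obtains the leading coefficient from the quadratic character of $2$. We start from the same recurrence, but we do not solve it. We insert a parameter $c$ in such a way that $c=0$ gives the left-hand side of \eqref{eq:main} and $c=z$ gives the right-hand side. The $N$-th term is then the determinant of a difference operator on the odd polynomials of degree less than $p$, and a comparison of degrees shows that this determinant does not depend on $c$. No root, eigenvalue or eigenfunction has to be computed.

As in \cite{LWZ2026}, the formula conjectured in \cite[Conjecture 3.8]{KMY2023} follows by taking coefficients.

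\begin{thm}[{\cite[Theorem 1.2]{LWZ2026}}]\label{thm:KMY}
If $r\ge1$ and $0\le a\le r$, then
\begin{align*}
\sum_{\substack{k_1,\ldots,k_r\in\{1,2\}\\ \#\{i:\,k_i=2\}=a}}\left(2^a(-1)^{\#\{i:\ i\text{ odd},\ k_i=2\}}-1\right)\zeta_{\A}^{(2)}(k_1,\ldots,k_r)=0.
\end{align*}
\end{thm}

Section \ref{sec:proofs} introduces the parameter, proves the independence statement, and derives both theorems from it. The argument is self-contained. Remark \ref{rem:credit} records which of its ingredients come from earlier work.

\section{Recurrence relations and the proofs}\label{sec:proofs}
Let $K$ be a field containing $\F_p(x,z)$ and an element $w$ with $w^2=x^2-4z$. For $c\in K$, define $g_n=g_n(c)$ and $h_n=h_n(c)$ by $g_0=h_0=1$ and
\begin{align}\label{eq:system}
\begin{pmatrix}g_n\\ h_n\end{pmatrix}
=\begin{pmatrix}n^2+nx+c&2(c-z)\\ 2z&n^2-nx+c\end{pmatrix}
\begin{pmatrix}g_{n-1}\\ h_{n-1}\end{pmatrix}\qquad(n\ge1).
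\end{align}
Both sides of \eqref{eq:main} occur in this family.

\begin{lem}\label{lem:ends}
The left-hand side of \eqref{eq:main} equals $g_N(0)/(N!)^2$, and the right-hand side equals $g_N(z)/(N!)^2$.
\end{lem}
\begin{proof}
For $0\le n\le N$, put
\begin{align*}
G_n^{\pm}=\sum_{r=0}^{n}(\pm1)^r\sum_{1\le m_1<\cdots<m_r\le n}\prod_{j=1}^{r}\left(\frac{x}{m_j}+\frac{2(-1)^jz}{m_j^2}\right).
\end{align*}
Then $G_0^\pm=1$, and separating the terms with $m_r=n$ gives
\begin{align*}
G_n^{\pm}=G_{n-1}^{\pm}\pm\left(\frac{x}{n}G_{n-1}^{\pm}-\frac{2z}{n^2}G_{n-1}^{\mp}\right)\qquad(1\le n\le N).
\end{align*}
Thus the pair $(n!)^2(G_n^+,G_n^-)$ satisfies \eqref{eq:system} with $c=0$, which proves the first assertion. For $c=z$, the first row of \eqref{eq:system} reads $g_n=(n^2+nx+z)g_{n-1}$, which proves the second.
\end{proof}

It is therefore enough to prove the following.

\begin{thm}\label{thm:indep}
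The element $g_N(c)$ does not depend on $c\in K$.
\end{thm}

We need two lemmas. Set $\kappa=x+4z-w$, and
\begin{align*}
L(t)&=t^2+wt+c-2z,\\
A_n&=\kappa+L(n+1)+L(-n)=(n+1)^2+n^2+x+2c.
\end{align*}
The first lemma eliminates $h_n$ from \eqref{eq:system}.

\begin{lem}\label{lem:rec}
We have $g_1=A_0+L(0)$ and
\begin{align}\label{eq:rec}
g_{n+1}=A_ng_n-L(n)L(-n)g_{n-1}\qquad(n\ge1).
\end{align}
\end{lem}
\begin{proof}
Both $g_1$ and $A_0+L(0)$ equal $1+x+3c-2z$. The matrix in \eqref{eq:system} has determinant
\begin{align*}
(n^2+c)^2-n^2x^2-4z(c-z)=(n^2+c-2z)^2-n^2w^2=L(n)L(-n).
\end{align*}
Multiplying \eqref{eq:system} by the adjugate matrix, we get
\begin{align*}
L(n)L(-n)g_{n-1}=(n^2-nx+c)g_n-2(c-z)h_n.
\end{align*}
Adding this to $g_{n+1}=\bigl((n+1)^2+(n+1)x+c\bigr)g_n+2(c-z)h_n$ gives \eqref{eq:rec}.
\end{proof}

Let $V\subset K[t]$ be the space of odd polynomials of degree less than $p$. It has the basis $t,t^3,\ldots,t^{p-2}$, so $\dim V=N$. For $f\in V$, define
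\begin{align}\label{eq:T}
(T_cf)(t)=\kappa f(t)+L(\tfrac12+t)\bigl(f(t)-f(t+1)\bigr)+L(\tfrac12-t)\bigl(f(t)-f(t-1)\bigr).
\end{align}

\begin{lem}\label{lem:T}
The operator $T_c$ maps $V$ into itself, and $\det T_c=\det T_0$.
\end{lem}
\begin{proof}
Let $f=t^d$ with $d$ odd. The substitution $t\mapsto-t$ changes the sign of the first term in \eqref{eq:T}, and it turns each of the last two terms into the negative of the other. Hence $T_cf$ is odd. Its degree is at most $d+1$, because $L$ is quadratic and $f(t)-f(t\pm1)$ has degree less than $d$. Since $d+1$ is even, the degree is in fact at most $d$. So $T_c$ preserves $V$ and is triangular in the monomial basis. Moreover,
\begin{align*}
T_cf-T_0f=c\bigl(2f(t)-f(t+1)-f(t-1)\bigr)
\end{align*}
has degree less than $d$. Therefore $T_c$ and $T_0$ have the same diagonal entries.
\end{proof}

\begin{rem}\label{rem:credit}
The case $c=0$ of \eqref{eq:system} and \eqref{eq:rec} is due to Li, Wang and Zhang \cite[Lemma 2.1 and its proof]{LWZ2026}. The factorization $L(n)L(-n)$ and the operator \eqref{eq:T} are also adapted from their paper. For $c=0$, $z=-s(s+x)$, $w=-2s-x$ and $t=n+\frac12$, our operator is their $-(\mathcal D_s+\kappa_s)$, and they compute its triangular action on a Newton basis \cite[Lemma 2.5]{LWZ2026}. Evaluating a tridiagonal determinant by triangularization is a familiar method for determinants of Sylvester type; see Holtz \cite{Holtz2005}, and Askey \cite{Askey2005} for their relation to orthogonal polynomials. What we add is the parameter $c$ and the identification, in characteristic $p$, of $g_N(c)$ with $\det T_c$.
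\end{rem}

To make this identification, we write $T_c$ in a second system of coordinates.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
For $f\in V$, put $f_n=f(n+\frac12)$. If $f_0=\cdots=f_{N-1}=0$, then $f$ vanishes at the $p-1$ distinct points $\pm\frac12,\pm\frac32,\ldots,\pm(N-\frac12)$ of $\F_p$, and so $f=0$ because $\deg f\le p-2$. Thus $f\mapsto(f_0,\ldots,f_{N-1})$ is an isomorphism $V\to K^N$. By \eqref{eq:T},
\begin{align*}
(T_cf)_n=-L(-n)f_{n-1}+A_nf_n-L(n+1)f_{n+1}.
\end{align*}
Since $f$ is odd and $N+\frac12=0$ in $\F_p$, we have $f_{-1}=-f_0$ and $f_N=f(0)=0$. The matrix of $T_c$ in these coordinates is therefore
\begin{align*}
\begin{pmatrix}
A_0+L(0)&-L(1)&&\\
-L(-1)&A_1&\ddots&\\
&\ddots&\ddots&-L(N-1)\\
&&-L(1-N)&A_{N-1}
\end{pmatrix},
\end{align*}
which for $N=1$ is the single entry $A_0+L(0)$. Let $D_n$ be its leading principal minor of order $n$, with $D_0=1$. Then $D_1=A_0+L(0)$, and expansion along the last row gives $D_{n+1}=A_nD_n-L(n)L(-n)D_{n-1}$ for $1\le n<N$. By Lemma \ref{lem:rec}, $D_n=g_n$ for $0\le n\le N$. Lemma \ref{lem:T} now yields $g_N(c)=\det T_c=\det T_0$.
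\end{proof}

The two theorems of the introduction follow at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:indep} gives $g_N(0)=g_N(z)$. By Lemma \ref{lem:ends}, the two sides of \eqref{eq:main} agree in $K$, and hence in its subring $\F_p[x,z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KMY}]
Expand both sides of \eqref{eq:main}. On each side, the terms in $x^{r-a}z^a$ correspond to a choice of $1\le m_1<\cdots<m_r\le N$ and of an index $(k_1,\ldots,k_r)\in\{1,2\}^r$ with exactly $a$ twos. Such a choice contributes $m_1^{-k_1}\cdots m_r^{-k_r}$ on the right. On the left it contributes the same quantity multiplied by
\begin{align*}
\prod_{i:\,k_i=2}2(-1)^i=2^a(-1)^{\#\{i:\ i\text{ odd},\ k_i=2\}}.
\end{align*}
Subtracting, we find that the $p$-component of the sum in the theorem is zero for every odd prime $p$.
\end{proof}

\begin{rem}
Other values of $c$ give other weighted sum formulas. For example, take $c=2z$, and put $E_n=(g_n+h_n)/(2(n!)^2)$ and $O_n=(g_n-h_n)/(2(n!)^2)$ for $0\le n\le N$. Then $E_0=1$, $O_0=0$, and \eqref{eq:system} becomes
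\begin{align*}
E_n=\left(1+\frac{4z}{n^2}\right)E_{n-1}+\frac{x}{n}O_{n-1},\qquad O_n=O_{n-1}+\frac{x}{n}E_{n-1}.
\end{align*}
Let $I(r,a)$ be the set of indices in $\{1,2\}^r$ with exactly $a$ twos, and let $I'(r,a)$ consist of those in which every $2$ has an even number of ones to its left. By the recurrence, the coefficient of $x^{r-a}z^a$ in $E_N+O_N$ is $4^a$ times the sum of $m_1^{-k_1}\cdots m_r^{-k_r}$ over $\boldsymbol{k}\in I'(r,a)$ and $1\le m_1<\cdots<m_r\le N$. Hence $g_N(2z)=g_N(z)$ implies
\begin{align*}
4^a\sum_{\boldsymbol{k}\in I'(r,a)}\zeta_{\A}^{(2)}(\boldsymbol{k})=\sum_{\boldsymbol{k}\in I(r,a)}\zeta_{\A}^{(2)}(\boldsymbol{k}).
\end{align*}
\end{rem}

\end{document}
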